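\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\half}{\tfrac12}
\newcommand{\dual}{\widetilde{\pi}}
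\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Linear forms in quadratic twists of central values for GL(3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unitary cuspidal representation of $\GL(3)$ over a number field is shown to be determined, up to duality, by a very rough knowledge of the central values of its quadratic twists. If two representations are neither isomorphic nor dual, then for every real $k>1$ the $k$-th moment of the difference of their central values has at least the order conjectured for the values themselves. A self-dual representation is even determined by a one-sided inequality. More generally, a real linear form in such central values can be bounded above only if the functional equation, or the positivity predicted by the Riemann hypothesis, accounts for it. All results are unconditional.
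\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

Central values of automorphic $L$-functions are deep invariants, and one can ask how much of a representation can be read off from the central values of its twists. Luo and Ramakrishnan \cite{LR} showed that quadratic twists suffice to recover a holomorphic newform. Li \cite{Li} treated $\GL(2)$ over number fields, and Chinta and Diaconu \cite{CD} treated Gelbart--Jacquet lifts to $\GL(3)$ over $\Q$.

Let $F$ be a number field. By a \emph{cusp form} we mean a unitary cuspidal automorphic representation $\pi$ of $\GL(3)$ over $F$. We write $\dual$ for its dual, $L(s,\pi)$ for its completed $L$-function and $\epsilon(\pi)=\epsilon(\half,\pi)$ for its root number. A \emph{family} is the set $\F$, assumed non-empty, of all Hecke characters $\chi$ with $\chi^2=1$ and with prescribed components at finitely many places. Let $C(\chi)$ be the norm of the conductor, and $\F(X)=\{\chi\in\F: C(\chi)\le X\}$. The identity studied so far is
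\begin{equation}\label{exact}
L(\half,\pi\otimes\chi)=\kappa\, L(\half,\pi'\otimes\chi),\qquad \kappa\neq 0 .
\end{equation}

\begin{thm}[Kuan--Lesesvre \cite{KL}]\label{thm:KL}
Let $\pi,\pi'$ be cusp forms with trivial central character. Suppose that \eqref{exact} holds for all the Fisher--Friedberg quadratic characters (a set which contains a family). If $\pi$ is a Gelbart--Jacquet lift, then $\pi'\simeq\pi$.
\end{thm}

For other $\pi$, the main theorem of \cite{KL} assumes that a certain Euler product has no pole at $\half$ and that one twisted central value is non-zero. These assumptions were removed in level one over $\Q$.

\begin{thm}[Hua--Huang \cite{HH1}]\label{thm:HH}
Let $\pi,\pi'$ come from Hecke--Maass cusp forms for $\SL(3,\Z)$. If \eqref{exact} holds for all $\chi=\chi_{8d}$ with $d>0$ odd and squarefree, then $\pi'\simeq\pi$ or $\pi'\simeq\dual$.
\end{thm}

We show that, over any number field, far less than an identity is needed. Put
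\[
e_\pi(k)=\begin{cases} k(k+1)/2 & \text{if } \pi\simeq\dual,\\ k^2/4&\text{otherwise,}\end{cases}
\qquad\qquad
\LL(X)=\sqrt{\frac{\log X}{\log\log X}} .
\]
Call a real function $h$ on $\F$ \emph{small} if, for some $\delta>0$, one has $h(\chi)\le \exp\big(o(\LL(C(\chi)))\big)$ as $C(\chi)\to\infty$ outside a set with $O(X^{1/2-\delta})$ elements in $\F(X)$. This is a one-sided condition, and every power of $\log C(\chi)$ satisfies it.

\begin{thm}\label{thm:main}
Let $\pi,\pi'$ be cusp forms over $F$, let $\kappa\in\C$ and let $\F$ be a family. Put
\[
\Delta(\chi)=L(\half,\pi\otimes\chi)-\kappa\, L(\half,\pi'\otimes\chi).
\]
Assume that $|\Delta|$ is small, or that for some real $k>1$
\begin{equation}\label{mean}
\liminf_{X\to\infty}\ \frac{1}{X(\log X)^{e_\pi(k)}}\sum_{\chi\in\F(X)}|\Delta(\chi)|^k=0 .
\end{equation}
Then either $\pi'\simeq\pi$ and $\kappa=1$, or $\pi'\simeq\dual$ and $\epsilon(\pi\otimes\chi)=\kappa$ for all $\chi\in\F$. In both cases $\Delta$ vanishes on $\F$.

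If $\pi$ is self-dual, the sole assumption that $\Re\Delta$ is small implies $\pi'\simeq\pi$.
\end{thm}

Some comments are in order.
\begin{itemize}
\item[(i)] Nothing is assumed about central characters, ramification, Euler products or non-vanishing, and Theorems \ref{thm:KL} and \ref{thm:HH} are special cases. The alternative $\pi'\simeq\dual$ does occur \cite{HH1}, and it has to be allowed in the conditional part of the theorem of \cite{KL} as well.
\item[(ii)] The exponent $e_\pi(k)$ is the one that the Keating--Snaith heuristics \cite{KS} give for the $k$-th moment of $|L(\half,\pi\otimes\chi)|$ itself, with symplectic or unitary symmetry. So \eqref{mean} should be best possible. We prove no matching upper bound.
\item[(iii)] We do not reach an arbitrary exceptional set of density zero, which would force non-vanishing on a set of positive upper density. The exponent $\half$ comes only from the second moment bound in Lemma \ref{lem:second}, and the Lindel\"of hypothesis would replace it by $1$. Nor do we prove determination by the absolute values, or any result for $\GL(n)$ with $n\ge4$.
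\end{itemize}

\subsection{Linear forms and non-vanishing consequences}

Theorem \ref{thm:main} comes from a result on any number of cusp forms. Consider
\begin{equation}\label{form}
\Lambda(\chi)=\sum_{i=1}^n \Re\big(c_i\,L(\half,\pi_i\otimes\chi)\big),\qquad c_i\in\C .
\end{equation}
Duality conjugates the central values, so we may and do suppose that $\pi_j\not\simeq\pi_i,\dual_i$ for $i\neq j$. By the functional equation, the $i$-th term equals $\half\big(c_i\epsilon(\pi_i\otimes\chi)+\bar c_i\big)L(\half,\dual_i\otimes\chi)$. Call this term \emph{trivial} if $c_i\epsilon(\pi_i\otimes\chi)+\bar c_i=0$ for all $\chi\in\F$. For self-dual $\pi_i$ this means $\Re c_i=0$, by Lemma \ref{lem:root}.

\begin{thm}\label{thm:forms}
Let $n\ge1$, and suppose that no term of \eqref{form} is trivial on the family $\F$.
\begin{itemize}
\item[(a)] For every real $k>1$ and all large $X$,
\[
\sum_{\chi\in\F(X)}|\Lambda(\chi)|^k\gg X(\log X)^{\max_i e_{\pi_i}(k)} .
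\]
\item[(b)] Exclude the case where every $\pi_i$ is self-dual with $\Re c_i<0$. Then for every $\delta>0$ there is $c>0$ such that, for all large $X$, at least $X^{1/2-\delta}$ characters $\chi\in\F(X)$ satisfy $\Lambda(\chi)>\exp(c\LL(X))$.
\end{itemize}
\end{thm}

In the excluded case, the generalized Riemann hypothesis gives $\Lambda\le0$. For a single self-dual form for $\SL(3,\Z)$, part (a) is due to Hua and Huang \cite{HH2}. An analogue of (b) for holomorphic forms of equal weight for $\SL(2,\Z)$ is due to Gun, Kohnen and Soundararajan \cite{GKS}.

\begin{coro}\label{coro}
Let $\F$ be a family, $\delta>0$, and $X$ large.
\begin{itemize}
\item[(a)] If $\pi_1,\dots,\pi_n$ are pairwise neither isomorphic nor dual, any given non-trivial complex linear combination of the $L(\half,\pi_i\otimes\chi)$ is non-zero for at least $X^{1/2-\delta}$ characters in $\F(X)$.
\item[(b)] If $\pi\not\simeq\dual$ and $\epsilon(\pi\otimes\chi)=1$ on $\F$, then the real number $L(\half,\pi\otimes\chi)$ takes each sign for at least $X^{1/2-\delta}$ characters in $\F(X)$.
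\end{itemize}
\end{coro}

For $n=1$ and $\SL(3,\Z)$, the count in (a) is indicated in \cite{HH1}. Part (b) applies to every non-self-dual Hecke--Maass cusp form for $\SL(3,\Z)$.

\subsection{Outlook of the proof}

Section \ref{sec:background} collects the background. Sections \ref{sec:dds} to \ref{sec:residues} evaluate the twisted first moment over any number field with an error $O(X^{7/8+\delta})$; the exponents in \cite{KL} and \cite{HH1} are $119/124$ and $19/20$. As in \cite{So1,HH1}, we dualize the character sum and apply the quadratic large sieve. As in \cite{BFH,DGH}, we do this through double Dirichlet series and convexity of tubes. In place of the correction polynomials of \cite{BFH}, we insert in the approximate functional equation an explicit Euler product which equals $1$ at the center. It removes the squarefree condition on both sides of the functional equation at once.

Section \ref{sec:resonance} tests $\Lambda$ against short Dirichlet polynomials that amplify one cusp form and ignore the others. This follows the resonance method \cite{So2} as used in \cite{GKS}, and the approach to moments in \cite{HS,HH2}. When the form is not self-dual, the polynomial must also control the argument of the main term.

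\section{Background}\label{sec:background}

Implied constants may depend on $F$, on the set $S$ below, on the fixed representations and on a small number $\delta>0$. The letter $A$ denotes a constant that may change from line to line.

\subsection{Quadratic symbols on number fields}

We use a variant of the construction in \cite{FF}. Let $S$ be a finite set of places such that $\mathcal O_S$ is principal. We require it to contain the archimedean places, the places where $F/\Q$ or one of our fixed representations ramifies, and all primes of norm below a large absolute constant. Gothic letters denote non-zero integral ideals prime to $S$. The norm of $\fa$ is $|\fa|$, the ideal $\fp$ is always prime, and $p=|\fp|$. A sum $\sum^\flat$ is restricted to squarefree ideals.

Let $\Gamma=F_S^\times/F_S^{\times2}$, and let $H$ be its quotient by the image of $\mathcal O_S^\times$. The characters of $H$ are the quadratic Hecke characters unramified outside $S$. Write $[\fa]\in H$ for the class of a generator of $\fa\mathcal O_S$. Fix a group-theoretic section $H\to\Gamma$, and take a generator $\alpha$ of $\fa\mathcal O_S$ whose image in $\Gamma$ is the image of $[\fa]$. It is unique up to squares, because an $S$-unit that is a square at all places of $S$ defines the trivial Hecke character.

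Let $\chi_\fa$ be the character of $F(\sqrt\alpha)/F$. Put $\leg\fa\fb=\chi_\fa(\fb)$ if $(\fa,\fb)=1$, and $\leg\fa\fb=0$ otherwise. This symbol is multiplicative in both entries, and Hilbert reciprocity gives
\begin{equation}\label{recip}
\leg\fa\fb=\eta([\fa],[\fb])\leg\fb\fa
\end{equation}
with $\eta:H\times H\to\{\pm1\}$ bimultiplicative. The components of $\chi_\fa$ in $S$ depend only on $[\fa]$. If $\fa$ is squarefree, it is the conductor of $\chi_\fa$ outside $S$. The family of characters trivial at all places of $S$ is
\[
\F_S=\{\chi_\fd:\ \fd \text{ squarefree},\ [\fd]=1\}.
\]

The large sieve of Goldmakher and Louvel \cite[Theorem 1.1]{GL} states that, for any complex numbers $b_\fn$,
\begin{equation}\label{sieve}
\sumf_{|\fd|\le K}\Big|\sumf_{|\fn|\le N}b_\fn\chi_\fd(\fn)\Big|^2\ll (KN)^\delta(K+N)\sumf_{|\fn|\le N}|b_\fn|^2 .
\end{equation}
It is proved there for the Fisher--Friedberg characters. Each of these differs from ours by a character of $H$, so \eqref{sieve} follows by \eqref{recip} after splitting the sums into boundedly many parts.

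\subsection{$L$-functions}

Let $\pi$ be a cusp form with central character $\omega_\pi$, Satake parameters $\alpha_1,\alpha_2,\alpha_3$ at $\fp$, and Dirichlet coefficients $a(\fn)=a_\pi(\fn)$. Put $m=m_\pi(\fp)=\max_j|\alpha_j|$. By unitarity the moduli of the $\alpha_j$ are $m,1,m^{-1}$. The exponent $5/14$ towards Ramanujan holds at every place \cite[Theorem 1]{BB}. Hence
\begin{equation}\label{satake}
1\le m\le\min\big(p^{5/14},\,2+|a(\fp)|\big),\qquad |\alpha_i\alpha_j|\le m\quad(i\ne j).
\end{equation}

We write $L=L_SL^S$ for the factorization into places in $S$ and outside $S$. Let $\pi$ be a cusp form ($d=3$) or a unitary Hecke character ($d=1$), unramified outside $S$. For squarefree $\fd$,
\begin{equation}\label{fe}
L^S(s,\pi\otimes\chi_\fd)=\gamma_{\pi,[\fd]}(s)\,\omega_\pi(\fd)\,|\fd|^{d(1/2-s)}L^S(1-s,\dual\otimes\chi_\fd).
\end{equation}
Indeed, the local $\epsilon$-factor at $\fp\mid\fd$ is $\omega_\pi(\fp)\epsilon(s,\chi_{\fd,\fp})^d$, and $\chi_\fd$ has root number $1$. The function $\gamma_{\pi,[\fd]}$ depends only on $\pi$ and $[\fd]$. For $\Re s<9/14$ it is holomorphic, with polynomial growth in vertical strips. For the trivial class it is
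\[
\gamma_\pi(s)=\epsilon(s,\pi)L_S(1-s,\dual)/L_S(s,\pi).
\]

We need the following facts \cite{Co,GS,Sh}. For cusp forms $\pi,\pi'$, the function $L^S(s,\pi)$ is entire. The function $L^S(s,\pi\times\dual')$ is holomorphic for $\Re s>0$, except for a simple pole at $1+it$ when $\pi'\simeq\pi\otimes|\det|^{it}$. Both have polynomial growth in vertical strips and no zero with $\Re s\ge1$. Finally, $\wedge^2\pi=\dual\otimes\omega_\pi$ is a cusp form, and
\begin{equation}\label{symwedge}
L^S(s,\pi\times\pi)=L^S(s,\pi,\mathrm{sym}^2)\,L^S(s,\wedge^2\pi).
\end{equation}

\begin{lem}\label{lem:primes}
For $y\ge3$,
\[
\sum_{p\le y}\frac{m_\pi(\fp)^2\log p}{p}\ll\log y,\qquad\qquad
\sum_{p\le y}\frac{a_\pi(\fp)\overline{a_{\pi'}(\fp)}}{p}=\mathbf 1_{\pi\simeq\pi'}\log\log y+O(1).
\]
\end{lem}

\begin{proof}
Take $s=1+1/\log y$. The series $-(\log L^S(s,\pi\times\dual))'$ has non-negative coefficients and is $O(\log y)$. With \eqref{satake} this gives the first bound. In particular $\sum m^2p^{-\sigma}$ converges for $\sigma>1$. Since $m^4p^{-2}\le m^2p^{-9/7}$, higher prime powers contribute $O(1)$ to $\log L^S(s,\pi\times\dual')$. Thus
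\[
\sum_\fp a_\pi(\fp)\overline{a_{\pi'}(\fp)}p^{-s}=\mathbf 1_{\pi\simeq\pi'}\log\log y+O(1).
\]
By the first bound and partial summation, replacing $p^{-s}$ by $p^{-1}\mathbf 1_{p\le y}$ costs $O(1)$.
\end{proof}

\begin{lem}\label{lem:second}
For $\half\le\Re s\le4$,
\[
\sumf_{|\fd|\le K}|L^S(s,\pi\otimes\chi_\fd)|^2\ll K^{3/2+\delta}(1+|s|)^A .
\]
\end{lem}

\begin{proof}
By Phragm\'en--Lindel\"of we may take $\Re s=\half$. Fix the class of $\fd$. The approximate functional equation \cite[Theorem 5.3]{IK} and Mellin inversion reduce the claim to
\[
\sumf_{|\fd|\le K}\Big|\sum_{|\fn|\le N}\frac{b_\fn a(\fn)\chi_\fd(\fn)}{|\fn|^{1/2}}\Big|^2\ll(KN)^{O(\delta)}(K+N)
\]
for $|b_\fn|\le1$ and $N=K^{3/2+\delta}(1+|s|)^A$. Write $\fn=\fn_1\fn_2$ with coprime factors, $\fn_1$ squarefree and $\fn_2$ squarefull. Apply Minkowski's inequality in $\fn_2$ and \eqref{sieve} in $\fn_1$. It remains to note that $\sum|a(\fn_1)|^2|\fn_1|^{-1-\delta}$ and $\sum|a(\fn_2)||\fn_2|^{-1/2-\delta}$ converge, since their Euler factors are $1+O(m^2p^{-1-\delta})$.
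\end{proof}

\begin{lem}\label{lem:root}
A self-dual cusp form has root number $1$.
\end{lem}

\begin{proof}
By \cite{Ra}, it is $\mathrm{Ad}(\sigma)\otimes\nu$, with $\sigma$ a non-dihedral cuspidal representation of $\GL(2)$ and $\nu^2=1$. As $\epsilon(\nu)=1$, its root number is $\epsilon(\half,\sigma\times\widetilde\sigma\otimes\nu)$. The local root number of $\sigma\times\widetilde\sigma$ at $v$ is $\omega_{\sigma_v}(-1)$, by \cite{BH} for finite $v$ and by inspection otherwise. Hence $\epsilon(\half,\sigma\times\widetilde\sigma)=1$. If $\nu\ne1$, the same fact for the base change of $\sigma$ to the quadratic field of $\nu$ gives $\epsilon(\half,\sigma\times\widetilde\sigma)\,\epsilon(\half,\sigma\times\widetilde\sigma\otimes\nu)=1$.
\end{proof}

\subsection{The random model}

Let $\x_\fp$ be independent symmetric random variables in $\{0,\pm1\}$, where $\x_\fp=0$ with probability $1/(p+1)$. A \emph{Dirichlet polynomial} is a finite sum $f=\sum c_\fm\chi(\fm)$. Its norm $\|f\|=\sum|c_\fm||\fm|^2$ is submultiplicative. Its expectation $\E[f]$ is computed by substituting $\x_\fp$ for $\chi(\fp)$. For $x\in\{0,\pm1\}$ put
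\[
L_\fp(u,x)=\prod_{j=1}^3\big(1-\alpha_jx\,p^{-1/2-u}\big)^{-1}.
\]
If $\Re u\ge-\frac1{12}$, then $|L_\fp(u,x)-1|\le\half$ by the choice of $S$. For such $u$ define
\[
\E_{\pi,u}[f]=\E\Big[f\prod_\fp\frac{L_\fp(u,\x_\fp)}{\E[L_\fp(u,\x_\fp)]}\Big],\qquad \E_\pi=\E_{\pi,0},
\]
where $\fp$ runs over the primes occurring in $f$. This is integration against a complex product measure of mass $1$.

\section{Double Dirichlet series}\label{sec:dds}

Let $\psi$ be a unitary Hecke character unramified outside $S$. Call it \emph{polar} if there is a real $t=t_\psi$ with $\psi(\fa)^2=|\fa|^{2it}$ for all $\fa$. Put $Q(z)=z-1-it_\psi$ in that case, and $Q(z)=1$ otherwise. Let $\rho=|H|^{-1}\operatorname{Res}_{z=1}\zeta_F^S(z)$. For coprime squarefree ideals $\fl,\fg$ and $\Re s,\Re z>1$, define
\[
Z_{\fl,\fg}(s,z)=\sum_{[\fd]=1,\ \fg\mid\fd}\frac{\psi(\fd)}{|\fd|^z}\leg\fd\fl\prod_{\fp\nmid\fl\fg}\Big(1+\leg\fd\fp\frac{a(\fp)}{p^s}\Big).
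\]
Here $\fd$ need not be squarefree.

\begin{prop}\label{prop:Z}
The function $Q(z)Z_{\fl,\fg}(s,z)$ extends holomorphically to
\[
\tfrac54+3\delta<\Re s<4,\qquad -\tfrac14-2\delta<\Re z<4,
\]
where it is $\ll|\fl\fg|^{1+O(\delta)}(1+|s|+|z|)^A$. If $\psi$ is polar, the residue of $Z_{\fl,\fg}$ at $z=1+it_\psi$ is $\rho/|\fg|$ for $\fl=(1)$, and $0$ otherwise.
\end{prop}

\begin{proof}
Write $\sigma=\Re s$ and $\tau=\Re z$, always with $\sigma,\tau<4$. We first obtain the continuation and the bound on three tubes. They are clear on $\Omega_1=\{\sigma,\tau>1+\delta\}$.

Expanding the product, and using \eqref{recip} and orthogonality in $H$, we get
\begin{equation}\label{swap}
Z_{\fl,\fg}(s,z)=\frac1{|H|}\sum_{\xi\in\widehat H}\ \sumf_{(\fn,\fl\fg)=1}\frac{a(\fn)}{|\fn|^s}\,\frac{\psi\xi(\fg)}{|\fg|^z}\leg{\fn\fl}{\fg}L^S(z,\psi\xi\chi_{\fn\fl}).
\end{equation}
A pole occurs only if $\fn\fl=(1)$ and $\psi$ is polar, and then for exactly one $\xi$. This gives the residue. For $\tau>-\frac14-2\delta$, convexity yields $Q(z)L^S(z,\psi\xi\chi_{\fn\fl})\ll|\fn\fl|^{3/4+3\delta}(1+|z|)^A$. This settles $\Omega_2=\{\sigma>2,\ \tau>-\frac14-2\delta\}$.

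Now let $\Omega_3=\{\sigma>\frac54+3\delta,\ -\frac14-2\delta<\tau<-\frac14-\delta\}$. On $\Omega_2\cap\Omega_3$, apply \eqref{fe} to the Hecke $L$-function in \eqref{swap}, and expand the result as an absolutely convergent series over ideals $\fk$. Flip the symbol $\leg\fn{\fg\fk}$ by \eqref{recip}, and expand the factors depending on $[\fn]$ in characters of $H$. Summing over $\fn$ first, with $s'=s+z-\half$, we find
\begin{equation}\label{dualsum}
Z_{\fl,\fg}(s,z)=\sum_{\xi\in\widehat H}\sum_\fk\frac{c_{\xi,\fk}(z)}{|\fk|^{1-z}}\prod_{\fp\nmid\fl\fg\fk}\Big(1+\frac{a(\fp)\,\psi\xi\chi_{\fg\fk}(\fp)}{p^{s'}}\Big).
\end{equation}
The coefficients $c_{\xi,\fk}(z)$ are holomorphic and $\ll|\fl|^{3/4+2\delta}|\fg|^{1/4+2\delta}(1+|z|)^A$.

On all of $\Omega_3$ we have $\Re s'>\half+\delta$. Divide the product in \eqref{dualsum} by $L^S(s',\pi\otimes\psi\xi\chi_{\fg\fk})$. The quotient has Euler factors $1+O(m^2p^{-1-2\delta})$ for $\fp\nmid\fl\fg\fk$, and $O(1)$ otherwise. So it is holomorphic and $\ll|\fl\fg\fk|^{\delta/4}$. Write $\fk=\fk_1\fk_2^2$ with $\fk_1$ squarefree. The squarefree part of $\fg\fk_1$ determines $\fk_1$, so Cauchy--Schwarz and Lemma \ref{lem:second} give
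\[
\sum_{|\fk|\le K}|L^S(s',\pi\otimes\psi\xi\chi_{\fg\fk})|\ll(1+|s'|)^A\sum_{\fk_2}\Big(\frac K{|\fk_2|^2}\Big)^{1/2}\Big(\frac{|\fg|K}{|\fk_2|^2}\Big)^{3/4+\delta/4}.
\]
The last sum is $\ll|\fg|^{3/4+\delta/4}K^{5/4+\delta/4}$. As $1-\tau>\frac54+\delta$, the series \eqref{dualsum} converges on $\Omega_3$ and obeys the required bound.

Hence, for large $A$, the function $Q(z)Z_{\fl,\fg}(s,z)s^{-A}(z+1)^{-A}$ is holomorphic and $\ll|\fl\fg|^{1+O(\delta)}$ on the connected tube $\Omega_1\cup\Omega_2\cup\Omega_3$. By Bochner's theorem \cite[Theorem 2.5.10]{Ho}, a holomorphic function $f$ on a connected tube extends to the convex hull. The extension has the same supremum, as one sees by also extending $1/(f-c)$ for $|c|>\sup|f|$. The hull contains the stated region.
\end{proof}

\section{Sieving process}\label{sec:sieve}

\subsection{Correction factors}

Fix $\pi$, $\psi$ and an ideal $\fm$. A star indicates that the pair $(\pi,\psi)$ is replaced by $(\dual,\psi\omega_\pi)$; this is an involution. For complex variables $u,w$ put
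\[
z=w-\tfrac32u,\qquad y_\fp=\psi(\fp)^2p^{-2z},\qquad R_\fp(u,x)=L_\fp(u,x)^{-1}\frac{y_\fp}{1-y_\fp}.
\]
The dependence on $w$ is left implicit, and $w$ stays fixed when $u$ is replaced by $0$ or $-u$. For $\fp\nmid\fm$ define
\[
h_\fp(u,x)=R^*_\fp(-u,x)-R_\fp(0,x)-R^*_\fp(0,x),\qquad B_\fp(u,x)=1+R_\fp(u,x)+h_\fp(u,x).
\]
For $\fp^j\,\|\,\fm$ with $j\ge1$, define $B_\fp(u,x)=x^j$. If $\Re w=3$ and $|\Re u|\le1$, then $R_\fp\ll p^{-3}$. So $B(u,\chi)=\prod_\fp B_\fp(u,\chi(\fp))$ is holomorphic and bounded there, and by construction
\begin{equation}\label{Bsym}
B(0,\chi)=\chi(\fm),\qquad B(-u,\chi)=B^*(u,\chi).
\end{equation}

Let $T_\fp(x)=L_\fp(u,x)B_\fp(u,x)$ and $u_0=\frac34+4\delta$. For $\Re u=u_0$ and $\Re w=3$, the series
\[
Y(u,w)=\sumf_{[\fd]=1}\frac{\psi(\fd)}{|\fd|^z}\prod_\fp T_\fp(\chi_\fd(\fp))
\]
converges absolutely.

\begin{lem}\label{lem:afe}
Let $G$ be entire and rapidly decreasing in vertical strips, with $G(0)=1$. Put $G^*(u)=G(-u)\gamma_\pi(\half-u)$. Then for $\Re w=3$,
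\[
\sumf_{[\fd]=1}\frac{\psi(\fd)\chi_\fd(\fm)L^S(\half,\pi\otimes\chi_\fd)}{|\fd|^w}=\frac1{2\pi i}\int_{(u_0)}\big(G(u)Y(u,w)+G^*(u)Y^*(u,w)\big)\frac{du}u .
\]
\end{lem}

\begin{proof}
Apply the residue theorem to $L^S(\half+u,\pi\otimes\chi_\fd)|\fd|^{3u/2}B(u,\chi_\fd)G(u)/u$ in the strip $|\Re u|\le u_0$. On the left edge replace $u$ by $-u$, and use \eqref{fe} and \eqref{Bsym}. Then multiply by $\psi(\fd)|\fd|^{-w}$ and sum.
\end{proof}

\subsection{Analytic continuation}

\begin{prop}\label{prop:Y}
For $\Re u=u_0$, the function $Q(z)Y(u,w)$ extends holomorphically in $w$ to $\frac78+6\delta\le\Re w\le3$, where it is $\ll|\fm|^2(1+|u|+|w|)^A$. If $\psi$ is polar, the residue of $Y$ at $w_u=1+it_\psi+\frac32u$ is
\[
\frac{\rho}{\zeta_F^S(2)}\prod_\fp\E[T_\fp(\x_\fp)]\Big|_{w=w_u}.
\]
\end{prop}

\begin{proof}
Put $s=\half+u$ and $b_\fp(x)=T_\fp(x)-y_\fp T_\fp(0)$. For $\Re w=3$ we have $T_\fp(x)=b_\fp(x)+b_\fp(0)(y_\fp+y_\fp^2+\cdots)$. It follows that
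\begin{equation}\label{unsieved}
Y(u,w)=\sum_{[\fd]=1}\frac{\psi(\fd)}{|\fd|^z}\prod_\fp b_\fp\Big(\leg\fd\fp\Big),
\end{equation}
with no squarefree condition. To check this, write $\fd=\fd_0\fd_1^2$ with $\fd_0$ squarefree, and sum over $\fd_1$.

For $\fp\nmid\fm$ the denominators $1-y_\fp$ cancel, leaving
\[
b_\fp(x)=L_\fp(u,x)\big(1+h_\fp(u,x)\big)-y_\fp h_\fp(u,0).
\]
This is holomorphic in the whole stated range of $w$. In that range $\Re z\ge-\frac14$, and \eqref{satake} gives
\begin{gather*}
|y_\fp|\le p^{1/2},\qquad R^*_\fp(-u,x)\ll mp^{-13/4},\qquad h_\fp(u,0)\ll p^{-7/4},\\
h_\fp(u,x)-h_\fp(u,0)\ll mp^{-9/4},\qquad L_\fp(u,x)=1+a(\fp)xp^{-s}+O(m^2p^{-5/2}).
\end{gather*}
Therefore
\[
b_\fp(x)=\big(1+(1-y_\fp)h_\fp(u,0)\big)\big(1+a(\fp)xp^{-s}\big)+O(m^2p^{-9/4}).
\]
As a function on $\{0,\pm1\}$, we can write $b_\fp$ uniquely in the form
\[
b_\fp(x)=\lambda_\fp\big(1+a(\fp)xp^{-s}\big)+\mu_\fp x+\nu_\fp\mathbf 1_{x=0}.
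\]
For $\fp\nmid\fm$ we have just shown that $\lambda_\fp=1+O(p^{-5/4})$ and $\mu_\fp,\nu_\fp\ll m^2p^{-9/4}$. For $\fp^j\,\|\,\fm$ we have $b_\fp(x)=x^jL_\fp(u,x)$, so all three coefficients are $O(1)$. Expanding \eqref{unsieved} gives
\[
Y(u,w)=\sumf_{(\fl,\fg)=1}\Big(\prod_{\fp\mid\fl}\mu_\fp\prod_{\fp\mid\fg}\nu_\fp\prod_{\fp\nmid\fl\fg}\lambda_\fp\Big)Z_{\fl,\fg}(s,z).
\]
Since $\prod_\fp\big(|\lambda_\fp|+(|\mu_\fp|+|\nu_\fp|)p^{1+O(\delta)}\big)\ll|\fm|^2$, Proposition \ref{prop:Z} yields the continuation and the bound.

It also shows that the residue is $\rho\prod_\fp(\lambda_\fp+\nu_\fp/p)$. At $w=w_u$ we have $y_\fp=p^{-2}$, whence
\[
\lambda_\fp+\frac{\nu_\fp}p=\Big(1-\frac1p\Big)\frac{b_\fp(1)+b_\fp(-1)}2+\frac{b_\fp(0)}p=(1-p^{-2})\,\E[T_\fp(\x_\fp)].\qedhere
\]
\end{proof}

\section{Residues and the first moment}\label{sec:residues}

Fix a non-zero smooth function $0\le W\le1$ supported in $[1,2]$, with Mellin transform $\widehat W$. For a function $f$ on $\F_S$ put
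\[
\langle f\rangle=\frac{\zeta_F^S(2)}{\rho\,\widehat W(1)X}\sumf_{[\fd]=1}f(\chi_\fd)\,W\Big(\frac{|\fd|}X\Big).
\]
If $\omega_\pi$ is polar with parameter $t$, let $\theta_\pi=\epsilon(\pi)X^{it}\,\widehat W(1+it)/\widehat W(1)$. Otherwise let $\theta_\pi=0$.

\begin{prop}\label{prop:first}
There are constants $C_\pi\ne0$ and $C_\pi'$ such that, for every Dirichlet polynomial $f$, the following formulas hold up to an error $O(\|f\|X^{-1/8+\delta})$:
\begin{align*}
\langle f\rangle&=\E[f],\\
\langle L(\half,\pi\otimes\chi)f\rangle&=C_\pi\E_\pi[f]+\theta_\pi C_{\dual}\,\E_{\dual}[f]&&\text{if }\pi\not\simeq\dual,\\
\langle L(\half,\pi\otimes\chi)f\rangle&=C_\pi\big(\log X+C'_\pi+\tfrac23\partial_u\big)\E_{\pi,u}[f]\big|_{u=0}&&\text{if }\pi\simeq\dual.
\end{align*}
Moreover $C_{\dual}=\overline{C_\pi}$, and $C_\pi>0$ if $\pi$ is self-dual.
\end{prop}

\begin{proof}
By linearity we may take $f=\chi(\fm)$. For the first formula, \eqref{recip} gives
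\[
\sumf_{[\fd]=1}\frac{\chi_\fd(\fm)}{|\fd|^w}=\frac1{|H|}\sum_{\xi\in\widehat H}\frac{L^{S'}(w,\xi\chi_\fm)}{\zeta_F^{S'}(2w)},\qquad S'=S\cup\{\fp\mid\fm\}.
\]
The only possible pole in $\Re w\ge\frac34$ is at $w=1$, with residue $\rho\,\E[f]/\zeta^S_F(2)$. Mellin inversion, a shift to $\Re w=\frac34$ and the convexity bound prove the formula.

\emph{The Euler product.} Let $\mathcal A_\pi(u)=\prod_\fp\E[L_\fp(u,\x_\fp)]$, which converges absolutely for $\Re u>0$. With $v=p^{-1-2u}$, we have
\[
\frac{L_\fp(u,1)+L_\fp(u,-1)}2=L_\fp(1+2u,\pi,\mathrm{sym}^2)\Big(1+v\sum_{i<j}\alpha_i\alpha_j\Big)\prod_{i<j}(1-\alpha_i\alpha_jv).
\]
For $\Re u\ge-\frac1{12}$, this and \eqref{satake} give $\E[L_\fp(u,\x_\fp)]=L_\fp(1+2u,\pi,\mathrm{sym}^2)(1+O(m^2p^{-5/3}))$. In that half-plane, $\mathcal A_\pi(u)$ is thus $L^S(1+2u,\pi,\mathrm{sym}^2)$ times a bounded holomorphic function without zeros. By \eqref{symwedge}, $\mathcal A_\pi(0)$ is finite and non-zero if $\pi\not\simeq\dual$. If $\pi\simeq\dual$, then $\mathcal A_\pi$ has a simple pole at $0$. Its residue is positive, because $\mathcal A_\pi(u)>0$ for $u>0$.

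\emph{The weight.} The function $L^S(1+2u,\pi\times\pi)$ has at most one pole in $\Re u\ge-\frac1{12}$, and it lies on the imaginary axis. Let $g$ be an even polynomial with $g(0)=1$ that vanishes at this pole if the pole exists and is not $0$. Take
\[
G(u)=e^{u^2}g(u)\,\frac{L^S(1+2u,\wedge^2\pi)\,L^S(1-2u,\wedge^2\dual)}{|L^S(1,\wedge^2\pi)|^2}.
\]
By \eqref{symwedge}, both $G\mathcal A_\pi$ and $G^*\mathcal A_{\dual}$ are holomorphic in $-\frac1{12}\le\Re u\le u_0$, except possibly at $0$. Both decay rapidly in this strip.

\emph{The contour shifts.} Take $\psi=1$ in Lemma \ref{lem:afe}, multiply by $\widehat W(w)X^w/2\pi i$ and integrate over $\Re w=3$. By Proposition \ref{prop:Y}, we may move this line to $\Re w=\frac78+6\delta$ with an error $O(|\fm|^2X^{7/8+6\delta})$. The pole of $Y$ contributes
\begin{equation}\label{residual}
\frac\rho{\zeta_F^S(2)}\,\frac1{2\pi i}\int_{(u_0)}\widehat W(w_u)X^{w_u}G(u)\mathcal A_\pi(u)\,\E_{\pi,u}[f]\,\mathcal B(u)\frac{du}u,
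\end{equation}
where $\mathcal B(u)=\prod_{\fp\nmid\fm}\E_{\pi,u}[B_\fp(u,\x_\fp)]$, evaluated at $w=w_u$. The series $Y^*$ contributes the starred version of \eqref{residual} if $\omega_\pi$ is polar, and nothing otherwise.

Let $w=w_u$ and $-\frac1{12}\le\Re u\le u_0$. Then $R_\fp(u,x)\ll p^{-2}$, both $R_\fp(0,x)$ and $R^*_\fp(0,x)$ are $\ll p^{-7/4}$, and
\[
R^*_\fp(-u,x)\ll p^{-2-6\Re u}\max(1,p^{3\Re u})\le p^{-3/2}.
\]
So $\mathcal B$ is holomorphic and bounded in this strip, and $\mathcal B(0)=1$. Also $\E_{\pi,u}[f]\ll|\fm|$. We move the line in \eqref{residual} and in its starred version to $\Re u=-\frac1{12}$, with an error $O(|\fm|X^{7/8})$. Only the pole at $u=0$ is crossed.

If $\pi\not\simeq\dual$, this pole is simple. Since $L_S(\half,\pi)G^*(0)=\epsilon(\pi)L_S(\half,\dual)$, we obtain the second formula with $C_\pi=L_S(\half,\pi)\mathcal A_\pi(0)$.

If $\pi\simeq\dual$, the pole is double. Now $\omega_\pi^2=1$, so $R^*_\fp=R_\fp$. For $\fp\nmid\fm$ and each fixed $w$, the function $B_\fp(u,x)$ is then even in $u$ and equals $1$ at $0$. Hence $\mathcal B'(0)=0$. By Lemma \ref{lem:root}, $G^*(0)=1$. Adding the two residues gives the third formula, with
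\[
C_\pi=3L_S(\half,\pi)\operatorname{Res}_{u=0}\mathcal A_\pi(u).
\]
This is positive, because $L_S(s,\pi)$ is real, finite and non-zero for $s\ge\half$, and positive for large $s$. It remains to rename $\delta$.
\end{proof}

\section{Resonance and Fourier coefficients}\label{sec:resonance}

\subsection{Test polynomials}

Let $\Pi$ be the set of all the $\pi_i$ and $\dual_i$, and put $M(\fp)=\sum_im_{\pi_i}(\fp)$. Let $\PP$ be a set of primes of norm at most $y$, with $y$ large. Split it into blocks $\PP_j$, and attach to each block an integer $K_j\ge1$. Given $\lambda\ge1$, put
\[
\tau_\fp=\frac{\lambda M(\fp)}{\sqrt p},\qquad V_j=\sum_{\fp\in\PP_j}\tau_\fp^2,\qquad \mathcal E=\sum_{\fp\in\PP}\tau_\fp^3+\sum_je^{-K_j/2}.
\]
Write $\exp_K(z)=\sum_{\nu=0}^Kz^\nu/\nu!$. For complex numbers $r_\fp$ with $|r_\fp|\le\tau_\fp$, define
\[
N_r=\prod_j\exp_{K_j}(P_j),\qquad P_j=\sum_{\fp\in\PP_j}r_\fp\chi(\fp).
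\]
If $\mathcal E\le1$ and the norms in $\PP_j$ are at most $y_j$, with $y_j$ large, then
\begin{equation}\label{length}
\|P_j\|\le y_j^4,\qquad \|\exp_{K_j}(P_j)\|\le y_j^{5K_j}.
\end{equation}

\begin{lem}\label{lem:test}
Suppose that $\mathcal E$ and all the ratios $V_j/K_j$ are below a suitable absolute constant. Let $|r_\fp|,|r'_\fp|\le\tau_\fp$, let $\pi\in\Pi$ and let $|u|\le1/\log y$. Then
\[
\E_{\pi,u}[N_rN_{r'}]=\exp\Big(\sum_{\fp\in\PP}\Big(\frac{(r_\fp+r'_\fp)a_\pi(\fp)}{p^{1/2+u}}+\frac{(r_\fp+r'_\fp)^2}2\Big)+O(\mathcal E)\Big).
\]
The same holds for $\E$, with $a_\pi$ replaced by $0$. The logarithmic derivative of the left side at $u=0$ is $O(\lambda\log y)$.
\end{lem}

\begin{proof}
We have $|p^{-u}|\le e$ and $1/p\le\tau_\fp^2$. Expanding $L_\fp$ gives
\[
\E_{\pi,u}[\x_\fp]=a_\pi(\fp)p^{-1/2-u}+O(\tau_\fp^3),\qquad \E_{\pi,u}[\x_\fp^2]=1+O(\tau_\fp^2).
\]
Since $e^{bx}=1+x\sinh b+x^2(\cosh b-1)$ for $x\in\{0,\pm1\}$, the formula holds if every $\exp_{K_j}$ is replaced by $\exp$. The factor of the $j$-th block then has modulus $\exp(O(V_j))$.

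To restore the truncation, use $\sum_{\nu>K}|z|^\nu/\nu!\le e^{-K+e|z|}$, which gives
\[
|\exp_K(z)\exp_K(z')-e^{z+z'}|\le2e^{-K+e|z|+e|z'|}.
\]
Let $P_j'$ be the sum attached to $r'$. From $\E[e^{b\x_\fp}]\le e^{b^2/2}$ for real $b$, we get $\E[e^{2e|P_j|+2e|P'_j|}]\ll\exp(O(V_j))$. The density of $\E_{\pi,u}$ on the block has mean square $\exp(O(V_j))$. By Cauchy--Schwarz, truncation changes the $j$-th factor by a relative error $\ll\exp(-K_j+O(V_j))\le e^{-K_j/2}$. This proves the formula, and the case of $\E$ is the same.

The term $O(\mathcal E)$ is holomorphic in $u$. The last claim therefore follows from Cauchy's estimate and the first bound of Lemma \ref{lem:primes}.
\end{proof}

We now prepare the proof of Theorem \ref{thm:forms}. In part (a), number the forms so that $\pi_1$ is self-dual if any of them is. In part (b), number them so that $\pi_1$ is not self-dual or $\Re c_1>0$. Choose $\chi_0\in\F$ with $c_1\epsilon(\pi_1\otimes\chi_0)+\bar c_1\ne0$. Let $S$ contain the places defining $\F$ and those where $\chi_0$ ramifies. Then $\chi_0\F_S\subset\F$ and $C(\chi_0\chi_\fd)=C(\chi_0)|\fd|$. After twisting every $\pi_i$ by $\chi_0$ and rescaling $X$, we may therefore assume that
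\begin{equation}\label{normal}
\F=\F_S,\qquad c_1\epsilon(\pi_1)+\bar c_1\neq0 .
\end{equation}

For $f=N_rN_{r'}$ as in Lemma \ref{lem:test}, Proposition \ref{prop:first} gives
\begin{equation}\label{master}
\langle\Lambda f\rangle=\sum_{\pi\in\Pi}d_\pi\E_\pi[f]+O(\|f\|X^{-1/9}),
\end{equation}
where
\begin{align*}
d_{\pi_i}&=\overline{d_{\dual_i}}=\half\big(c_i+\overline{c_i\theta_{\pi_i}}\big)C_{\pi_i}\ll1&&\text{if }\pi_i\not\simeq\dual_i,\\
d_{\pi_i}&=(\Re c_i)\,C_{\pi_i}\big(\log X+O(\lambda\log y)\big)&&\text{if }\pi_i\simeq\dual_i.
\end{align*}
If $\pi_1$ is not self-dual, then $|d_{\pi_1}|\gg1$. Indeed, if $\omega_{\pi_1}^2=1$, then $\theta_{\pi_1}=\epsilon(\pi_1)$ and \eqref{normal} applies. Otherwise $|\theta_{\pi_1}|$ is a constant less than $1$, because $W\ge0$.

From now on we write $a=a_{\pi_1}$.

\subsection{Proof of Theorem \ref{thm:forms}(a)}

Let $q=k/(k-1)$ and $\lambda=3kq$. Constants may now depend on $k$. For large constants $y_0$ and $J$, take the non-empty blocks among
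\[
\PP_j=\{\fp:\ p>y_0,\ y_{j+1}<p\le y_j\},\qquad y_j=X^{2^{-j}},\qquad K_j=j\qquad(j\ge J),
\]
and let $y=y_J$. By Lemma \ref{lem:primes}, $V_j\ll1$ uniformly in $j$. Also $\sum\tau_\fp^3\ll\sum_{p>y_0}M(\fp)^2p^{-8/7}$. So Lemma \ref{lem:test} applies when $y_0$ and $J$ are large. For large $J$ we also have $|d_\pi|\asymp\log X$ for every self-dual $\pi\in\Pi$. Let $N=N_r$, where
\[
r_\fp=\frac{(k-2)a(\fp)+k\,\overline{a(\fp)}}{2\sqrt p}.
\]
By \eqref{length}, $\|N\|\le X^{1/10}$ for large $J$.

By Lemma \ref{lem:primes}, each of the following sums over $\PP$ equals the listed multiple of $\log\log X$, up to $O(1)$:
\[
\begin{array}{c|cccc}
&\sum r_\fp^2/2&\sum r_\fp a(\fp)/\sqrt p&\sum r_\fp\overline{a(\fp)}/\sqrt p&q^2\sum(\Re r_\fp)^2/2\\[2pt]\hline
\pi_1\simeq\dual_1&(k-1)^2/2&k-1&k-1&k^2/2\\
\pi_1\not\simeq\dual_1&k(k-2)/4&k/2&k/2-1&k^2/4
\end{array}
\]
For the other $\pi\in\Pi$ we have $\sum r_\fp a_\pi(\fp)/\sqrt p=O(1)$. Apply Lemma \ref{lem:test} with $r'=0$. In \eqref{master} the term of $\pi_1$ exceeds all the others by a positive power of $\log X$, and so
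\begin{equation}\label{lower}
|\langle\Lambda N\rangle|\gg\begin{cases}(\log X)^{(k^2+1)/2}&\text{if }\pi_1\simeq\dual_1,\\(\log X)^{k^2/4}&\text{otherwise.}\end{cases}
\end{equation}

Next we bound $\langle|N|^q\rangle$, following \cite{HS,HH2}. With $\ell=\lceil q\rceil$, we have for large $K$ and all $z\in\C$
\begin{equation}\label{majorant}
|\exp_K(z)|^q\le\big(1+Ce^{-K/2}\big)\,|\exp_K(qz/2)|^2+(20q|z|/K)^{2\ell K},
\end{equation}
where $C$ depends only on $q$. Indeed, if $|z|\le K/(10q)$, both truncated series equal the exponentials up to a relative error $e^{-K/2}$. Otherwise $|\exp_K(z)|\le(10q|z|/K)^Ke^{K/(10q)}\le(20q|z|/K)^K$.

Let $f_j$ be the right side of \eqref{majorant} for $z=P_j$ and $K=j$. Since $\chi$ is real, $f_j$ is a Dirichlet polynomial. Its norm is at most $y_j^{20\ell j}$ by \eqref{length}, so $\|\prod_j f_j\|\le X^{1/10}$ for large $J$. Khintchine's inequality gives $\E[|P_j|^{2\ell j}]\le(2\ell jV_j)^{\ell j}$. Hence the second term of $f_j$ has expectation at most $e^{-j}$, again for large $J$. The first term is evaluated by Lemma \ref{lem:test} for the single block $\PP_j$, with the coefficients $qr_\fp/2$ and $q\bar r_\fp/2$. By Proposition \ref{prop:first} and independence,
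\begin{equation}\label{upper}
\langle|N|^q\rangle\le\prod_j\E[f_j]+o(1)\ll\exp\Big(\frac{q^2}2\sum_{\fp\in\PP}(\Re r_\fp)^2\Big).
\end{equation}
H\"older's inequality gives $\langle|\Lambda|^k\rangle\ge|\langle\Lambda N\rangle|^k/\langle|N|^q\rangle^{k-1}$. By \eqref{lower}, \eqref{upper} and the table, this is $\gg(\log X)^{e_{\pi_1}(k)}$. \qed

\subsection{Proof of Theorem \ref{thm:forms}(b)}

We may assume $\delta<\half$. Let $D$ be a large constant, and use the single block
\[
\PP=\{\fp:\ y_0<p\le y\},\qquad y_0=(\log X)^{14},\qquad y=y_0^D,\qquad K=\Big\lfloor\frac{\delta\log X}{100\log y}\Big\rfloor .
\]
Take $\lambda=c'\sqrt K\asymp\LL(X)$, with $c'>0$ small in terms of $D$. Lemma \ref{lem:primes} gives $V\ll D\lambda^2$, and $\sum\tau_\fp^3\ll\lambda y_0^{-1/7}V=o(1)$. So Lemma \ref{lem:test} applies with $\mathcal E=o(1)$. Also $\lambda\log y=o(\log X)$. For a parameter $\varphi\in[-1,1]$, let $N=N_r$, where
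\[
r_\fp=\frac\lambda6\cdot\frac{\Re a(\fp)+\varphi\,\Im a(\fp)}{\sqrt p}.
\]
Then $N$ is real-valued, $\|N\|\le X^{\delta/20}$, and $\E[N^2]\ge\half$ for large $X$. Lemma \ref{lem:test} gives
\[
\E_\pi[N^2]=\E[N^2]\,e^{\Phi_\pi+o(1)},\qquad \Phi_\pi=2\sum_{\fp\in\PP}\frac{r_\fp a_\pi(\fp)}{\sqrt p}=\overline{\Phi_{\dual}} .
\]

We evaluate $\Phi_\pi$ by Lemma \ref{lem:primes}, with implied constants independent of $D$ and $\varphi$. For $\pi\not\simeq\pi_1,\dual_1$ we get $\Phi_\pi=O(\lambda)$. If $\pi_1$ is self-dual, then $\Phi_{\pi_1}=\frac\lambda3(\log D+O(1))$ is real, and $d_{\pi_1}$ is asymptotic to a positive multiple of $\log X$. If $\pi_1$ is not self-dual, then
\[
\Phi_{\pi_1}=\tfrac\lambda6\big((1+i\varphi)\log D+O(1)\big).
\]
In that case, for large $D$ and $X$, the imaginary part of $\Phi_{\pi_1}$ sweeps out an interval of length more than $2\pi$ as $\varphi$ varies. We choose $\varphi$ so that $d_{\pi_1}e^{\Phi_{\pi_1}}$ is positive. Then $d_{\dual_1}e^{\Phi_{\dual_1}}$ has the same value.

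In both cases, the terms of $\pi_1$ and $\dual_1$ dominate \eqref{master} once $D$ is large, because $\log X=e^{o(\lambda)}$. For large $X$ we obtain
\[
\langle\Lambda N^2\rangle\ge3e^\lambda\,\E[N^2],\qquad\text{while}\qquad\langle N^2\rangle\le2\,\E[N^2].
\]
Let $\mathcal G$ be the set of $\chi\in\F_S(2X)$ with $\Lambda(\chi)>e^\lambda$. It follows that $\langle\mathbf 1_{\mathcal G}\Lambda N^2\rangle\ge1$. Since $N^2\le X^{\delta/10}$, Cauchy--Schwarz and Lemma \ref{lem:second} give
\[
X\ll X^{\delta/10}\,|\mathcal G|^{1/2}\,X^{3/4+\delta/10}.
\]
Thus $|\mathcal G|\gg X^{1/2-2\delta/5}$, which suffices. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{coro}}

We make two observations. First, if $c\ne0$, the terms $\Re(cL(\half,\pi\otimes\chi))$ and $\Re(icL(\half,\pi\otimes\chi))$ are not both trivial. Second, trivial terms vanish and can be deleted. If any term remains, then Theorem \ref{thm:forms}(a) applies to $\Lambda$, and Theorem \ref{thm:forms}(b) applies to $\Lambda$ or to $-\Lambda$.

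This proves Corollary \ref{coro}(a). Corollary \ref{coro}(b) is Theorem \ref{thm:forms}(b) with $n=1$ and $c_1=\pm1$.

Now suppose that $|\Delta|$ is small or that \eqref{mean} holds. For $c\in\{1,i\}$, write $\Re(c\Delta)$ in the form \eqref{form} with $\pi_1=\pi$. By the second observation, its first term must be trivial for both values of $c$. By the first observation, this rules out $\pi'\not\simeq\pi,\dual$, and it rules out $\pi'\simeq\pi$ with $\kappa\ne1$. If $\pi'\simeq\dual$, then $c_1=c-\overline{c\kappa}$, and triviality reads
\[
c\big(\epsilon(\pi\otimes\chi)-\kappa\big)+\bar c\big(1-\bar\kappa\,\epsilon(\pi\otimes\chi)\big)=0\qquad(\chi\in\F).
\]
Taking $c=1$ and $c=i$ gives $\epsilon(\pi\otimes\chi)=\kappa$ on $\F$. The functional equation then shows that $\Delta=0$.

Finally, let $\pi$ be self-dual and $\pi'\not\simeq\pi$. Then $\Re\Delta$ has the form \eqref{form} with $\pi_1=\pi$ and $c_1=1$. After deleting the second term if it is trivial, Theorem \ref{thm:forms}(b) shows that $\Re\Delta$ is not small. \qed

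\begin{thebibliography}{DGH03}

\bibitem[BB11]{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174 (2011), 581--605.

\bibitem[BFH04]{BFH} D. Bump, S. Friedberg and J. Hoffstein, \emph{Sums of twisted $\GL(3)$ automorphic $L$-functions}, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 131--162.

\bibitem[BH99]{BH} C. J. Bushnell and G. Henniart, \emph{Calculs de facteurs epsilon de paires pour $\GL_n$ sur un corps local, I}, Bull. London Math. Soc. 31 (1999), 534--542.

\bibitem[CD05]{CD} G. Chinta and A. Diaconu, \emph{Determination of a $\GL_3$ cuspform by twists of central $L$-values}, Int. Math. Res. Not. (2005), no. 48.

\bibitem[Co04]{Co} J. W. Cogdell, \emph{Analytic theory of $L$-functions for $\GL_n$}, in An Introduction to the Langlands Program, Birkh\"auser, 2004.

\bibitem[DGH03]{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. 139 (2003), 297--360.

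\bibitem[FF04]{FF} B. Fisher and S. Friedberg, \emph{Double Dirichlet series over function fields}, Compositio Math. 140 (2004), 613--630.

\bibitem[GS01]{GS} S. Gelbart and F. Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. 14 (2001), 79--107.

\bibitem[GL13]{GL} L. Goldmakher and B. Louvel, \emph{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. 154 (2013), 193--212.

\bibitem[GKS20]{GKS} S. Gun, W. Kohnen and K. Soundararajan, \emph{Large Fourier coefficients of half-integer weight modular forms}, arXiv:2004.14450.

\bibitem[HS22]{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta and $L$-functions revisited}, Mathematika 68 (2022), 1--14.

\bibitem[Ho90]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, North-Holland, 1990.

\bibitem[HH22a]{HH1} S. Hua and B. Huang, \emph{Determination of $\GL(3)$ cusp forms by central values of quadratic twisted $L$-functions}, arXiv:2201.00473.

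\bibitem[HH22b]{HH2} S. Hua and B. Huang, \emph{Lower bounds for moments of quadratic twisted self-dual $\GL(3)$ central $L$-values}, arXiv:2201.00120.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[KS00]{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. 214 (2000), 91--110.

\bibitem[KL20]{KL} C. I. Kuan and D. Lesesvre, \emph{Quadratic twists of central values for $\GL(3)$}, arXiv:2003.06645.

\bibitem[Li07]{Li} J. Li, \emph{Determination of a $\GL_2$ automorphic cuspidal representation by twists of critical $L$-values}, J. Number Theory 123 (2007), 255--289.

\bibitem[LR97]{LR} W. Luo and D. Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. 130 (1997), 371--398.

\bibitem[Ra14]{Ra} D. Ramakrishnan, \emph{An exercise concerning the selfdual cusp forms on $\GL(3)$}, Indian J. Pure Appl. Math. 45 (2014), 777--785.

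\bibitem[Sh81]{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem[So00]{So1} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=1/2$}, Ann. of Math. 152 (2000), 447--488.

\bibitem[So08]{So2} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\end{thebibliography}

\end{document}
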